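# FREE MAGNETIC MONOPOLES IN A MASSIVE TORSIONAL WEYL–DIRAC ELECTRODYNAMICS

Claude

*Autonomous unpublished manuscript*

We construct a general relativistic electrodynamics in which the photon is massive and magnetic monopoles are unconfined. It follows from the Weyl–Dirac action with one added term, formed from the length curvature and the divergence of the torsion. The fields obey the dominant energy condition, and the Einstein–Proca and Einstein–Maxwell theories are contained as special cases. For every photon mass we find an exact, asymptotically flat monopole black hole, and we prove that there are everywhere smooth dyons of finite mass. We also show that no linear, causal, covariant theory combines a photon mass and magnetic currents with positive energy.

## 1. Introduction

Dirac's monopole [1] and Proca's massive photon [2] are each easily added to Maxwell's theory, but they are hard to add together. A photon mass makes the Dirac string physical. Its energy grows with its length, and the poles are confined [3, 4]. Spherically symmetric monopoles were found to be incompatible with Proca's theory [5] and with an extension of it having torsion [6]. They do occur in the semilocal model [7], but their energy diverges linearly. The two-potential theories [8] avoid strings by keeping a second photon.

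Israelit [9, 10] approached the problem through Weyl's geometry, as developed by Dirac and Rosen [11]. He took the Weyl vector as the electric potential and an axial torsion vector as the magnetic one. In his theory the Bianchi identity imposes four additional conditions on the vacuum fields (Eq. (41) of [10]), so that the photon can be massive only in the presence of magnetic fields. His monopole solution has zero photon mass, admits no electric charge, and is not asymptotically flat, since its area radius is bounded. The monopole with a massive photon was left unsolved, and a nonsingular model of the monopole was posed as a challenge [10].

In this paper we keep Israelit's geometry and change the action, and all these restrictions disappear. The new term makes magnetic flux behave as a cold fluid of strings, of the kind known from generalized force-free electrodynamics [12]. That a dense population of vortices can undo the magnetic effects of a photon mass was pointed out in [13]. What we add is a coupling and an equation of state for which the fluid drops out of the linearized theory, yet carries the flux of a monopole to infinity at finite cost in energy. We know of no earlier theory with these properties.

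## 2. The Procedure

We use the signature $(-+++)$ and $G=c=1$, and $\nabla$ is the Levi-Civita derivative. For antisymmetric tensors put

$$A\cdot C=\tfrac12A_{\mu\nu}C^{\mu\nu},\qquad \tilde A^{\mu\nu}=\tfrac12\epsilon^{\mu\nu\lambda\rho}A_{\lambda\rho},\qquad \epsilon^{0123}=1/\sqrt{-g}.$$

If $A$ has electric and magnetic parts $(\mathbf E,\mathbf B)$, then $\tilde A$ has $(\mathbf B,-\mathbf E)$.

The geometric variables are the metric $g_{\mu\nu}$, the Weyl vector $w_\mu$, Dirac's function $\beta$, and the totally antisymmetric torsion $\Gamma^\lambda_{[\mu\nu]}=-\frac12\epsilon^\lambda{}_{\mu\nu}{}^\rho V_\rho$. A gauge transformation acts by

$$g\to e^{2\theta}g,\qquad w\to w+d\theta,\qquad \beta\to e^{-\theta}\beta,\qquad V\to V .$$

We write $W_\mu=w_\mu+\partial_\mu\ln\beta$, $W_{\mu\nu}=\partial_\mu w_\nu-\partial_\nu w_\mu$ and $V_{\mu\nu}=\partial_\mu V_\nu-\partial_\nu V_\mu$.

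Matter carries a conserved magnetic current $L^\mu$ and an electric current $J^\mu=\nabla_\nu N^{\mu\nu}$, where $N$ is an antisymmetric polarization tensor. The densities $\sqrt{-g}L^\mu$ and $\sqrt{-g}N^{\mu\nu}$ are gauge invariant and are held fixed when the geometry is varied. Define

$$Z_{\mu\nu}=2\nabla_\lambda\Gamma^\lambda_{[\mu\nu]}+4\pi N_{\mu\nu}=-\tilde V_{\mu\nu}+4\pi N_{\mu\nu},\qquad Y_{\mu\nu}=Z_{\mu\nu}-W_{\mu\nu}. \tag{1}$$

Then $\nabla_\nu Z^{\mu\nu}=4\pi J^\mu$ identically. Different choices of $N$ for the same $J$ are locally absorbed in $V$. For $N=0$, the tensor $Y$ is Israelit's field tensor, up to sign conventions. Its magnetic eigenvalue $h\ge0$ is given by

$$2h^2=Y\cdot Y+\sqrt{(Y\cdot Y)^2+(Y\cdot\tilde Y)^2}. \tag{2}$$

Fix constants $\kappa\geq 0$, $\alpha>0$ and $3/2<p<2$. Define $f(h)$ in terms of a parameter $b\ge0$ by

$$h=b+\alpha b^{p-1},\qquad f=hb-\tfrac12b^2-U,\qquad U=\frac{\alpha}{p}\,b^p . \tag{3}$$

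Thus $f'(h)=b$, and $b/h\to0$ as $h\to0$. Our action is

$$I=\frac1{16\pi}\int\Big[\beta^2R+6\,\partial_\mu\beta\,\partial^\mu\beta-W_{\mu\nu}W^{\mu\nu}-2\kappa^2\beta^2W_\mu W^\mu+4\beta^4f(h/\beta^2)\Big]\sqrt{-g}\,d^4x$$
$$+\int(J^\mu W_\mu+L^\mu V_\mu)\sqrt{-g}\,d^4x+I_m , \tag{4}$$

where the matter action $I_m$ involves the geometry only through $\beta^2g_{\mu\nu}$. Up to a boundary term, (4) depends only on $\beta^2g_{\mu\nu}$, $W_\mu$ and $V_\mu$, so it is gauge invariant. The equation for $\beta$ is therefore a consequence of the others, and we may work in the Einstein gauge $\beta=1$.

Where $h>0$, choose an orthonormal frame in which the electric and magnetic parts of $Y$ are parallel, with values $\eta$ and $h$ along the third axis. Differentiating (2) gives $\delta f=\Sigma\cdot\delta Y$, with

$$\Sigma=\frac bh\,\frac{h^2Y-h\eta\tilde Y}{h^2+\eta^2}=b\,e^1\wedge e^2 . \tag{5}$$

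The coefficients of $Y$ and $\tilde Y$ are bounded by $b/h$. Hence $f$ is continuously differentiable for all $Y$, with $\Sigma=0$ where $h=0$. Equivalently, where $h>0$,

$$\Sigma\cdot\tilde\Sigma=0,\qquad \Sigma\cdot\Sigma=b^2,\qquad \Pi\equiv Y-\Sigma=\alpha b^{p-2}\Sigma+\zeta\tilde\Sigma \tag{6}$$

for some scalar $\zeta$. We consider solutions for which $W_{\mu\nu}$, $Y$ and $\Sigma$ are $C^1$.

The electromagnetic field is $\Phi_{\mu\nu}=W_{\mu\nu}+\Sigma_{\mu\nu}$. Variation of $w_\mu$ and of $V_\mu$ gives

$$\nabla_\nu\Phi^{\mu\nu}=-\kappa^2w^\mu+4\pi J^\mu,\qquad \nabla_\nu\tilde\Phi^{\mu\nu}=\nabla_\nu\tilde\Sigma^{\mu\nu}=4\pi L^\mu . \tag{7}$$

These are the Proca equations with a magnetic current. Since $\Pi=Z-\Phi$, they imply

$$\nabla_\nu\Pi^{\mu\nu}=\kappa^2w^\mu,\qquad \kappa^2\nabla_\mu w^\mu=0. \tag{8}$$

To vary the metric, observe that $f=\Sigma\cdot Y-\frac12\Sigma\cdot\Sigma-U$. By (6) this expression is stationary in $\Sigma_{\mu\nu}$ under the constraint $\Sigma\wedge\Sigma=0$, which does not involve the metric. We may thus hold $\Sigma_{\mu\nu}$ fixed. We have

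$$-\tfrac12W\cdot W+f=-\tfrac12\Phi\cdot\Phi-U+\Sigma\cdot Z ,$$

and $\sqrt{-g}\,\Sigma\cdot Z$ is independent of the metric. Therefore $G_{\mu\nu}=8\pi(T_{\mu\nu}+\Theta_{\mu\nu})$, where $T$ belongs to matter and

$$4\pi\Theta_{\mu\nu}=\Big(\Phi_{\mu\lambda}\Phi_\nu{}^\lambda-\tfrac12g_{\mu\nu}\Phi\cdot\Phi\Big)+\kappa^2\Big(w_\mu w_\nu-\tfrac12g_{\mu\nu}w^\lambda w_\lambda\Big)+\tau_{\mu\nu}, \tag{9}$$

$$\tau_{\mu\nu}=\Sigma_{\mu\lambda}\Pi_\nu{}^\lambda-g_{\mu\nu}U=\alpha b^{p-2}\Sigma_{\mu\lambda}\Sigma_\nu{}^\lambda-g_{\mu\nu}U .$$

The first two terms of (9) have the Maxwell and scalar-field forms. In the frame of (5), $\tau=U\,\mathrm{diag}(1,p-1,p-1,-1)$. *Each of the three terms, and hence $\Theta$, satisfies the dominant energy condition.*

Any two antisymmetric tensors obey the identity

$$\nabla_\nu(A^{\nu\lambda}C_{\mu\lambda})-A\cdot\nabla_\mu C=-C_{\mu\lambda}\nabla_\nu A^{\lambda\nu}-\tilde A_{\mu\lambda}\nabla_\nu\tilde C^{\lambda\nu}.$$

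From $\delta f=\Sigma\cdot\delta Y$ we get $\nabla_\mu U=\Pi\cdot\nabla_\mu\Sigma$. The identity with $(A,C)=(\Pi,\Sigma)$ then gives

$$\nabla^\nu\tau_{\mu\nu}=-\kappa^2\Sigma_{\mu\lambda}w^\lambda-4\pi\tilde\Pi_{\mu\lambda}L^\lambda . \tag{10}$$

With $A=C=\Phi$ it shows that the first term of (9) has divergence $\Phi_{\mu\lambda}(\kappa^2w^\lambda-4\pi J^\lambda)-4\pi\tilde\Phi_{\mu\lambda}L^\lambda$. By (8), the second has divergence $-\kappa^2W_{\mu\lambda}w^\lambda$. The terms in $\kappa^2$ cancel because $\Phi=W+\Sigma$, and the Bianchi identity leaves

$$\nabla^\nu T_{\mu\nu}=\Phi_{\mu\lambda}J^\lambda+\tilde Z_{\mu\lambda}L^\lambda . \tag{11}$$

Electric charges feel the Lorentz force of $\Phi$. Poles feel that of $\tilde Z$, as they would in a material medium. *In vacuum the Bianchi identity imposes no further condition on the fields.*

## 3. The Massive Photon

Take any smooth Einstein–Proca solution with $L=0$ on $\mathbb R\times\mathbb R^3$, with $\partial_t$ timelike. Put $Y^{ij}=0$, and determine $Y^{0i}$ from $\nabla_\nu Y^{\mu\nu}=\kappa^2w^\mu$. The time component is a divergence condition on the initial slice. The space components are ordinary differential equations in $t$, and they preserve that condition because $\kappa^2\nabla_\mu w^\mu=0$.

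This $Y$ is simple and of electric type, so $h=0$ and $\Sigma=0$. Moreover $W+Y-4\pi N$ has zero divergence, so by the Poincaré lemma it equals $-\tilde V_{\mu\nu}$ for some $V_\mu$. *Thus every such Einstein–Proca solution, and for $\kappa=0$ every such Einstein–Maxwell solution, solves our equations.*

In the rest of this section we neglect gravitation and take $\kappa>0$ and $L=0$. Write $w^\mu=(\phi,\mathbf w)$, and let $(\mathbf E,\mathbf B)$ be the parts of $\Phi$. By (6) the parts of $\Sigma$ are $(-\mathbf v\times\mathbf S,\ \mathbf S)$, with $\mathbf v\perp\mathbf S$, $|\mathbf v|<1$ and $b^2=S^2(1-v^2)$. Since $x^{p/2}$ is concave,

$$\tau^{00}=U+\alpha b^{p-2}(S^2-b^2)\ \ge\ \frac\alpha p|\mathbf S|^p. \tag{12}$$

**Weak fields.** We must check that $\Sigma$ does not bring back a massless photon. Let $\Sigma=0$ at $t=0$, and let $\alpha y^p/p$ be the integral of $\tau^{00}$ over the ball $|\mathbf x|<r_0-t$. By the energy condition, no energy of $\tau$ enters this ball. Then (10), (12) and Hölder's inequality give

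$$\frac\alpha p\frac{d}{dt}y^p\le\kappa^2\|\mathbf w\|_{p'}\,y,\qquad p'=\frac{p}{p-1}.$$

Integrating and letting $r_0\to\infty$, we find

$$\|\mathbf S(t)\|_p\le\Big[\frac{(p-1)\kappa^2}{\alpha}\int_0^t\|\mathbf w\|_{p'}\,dt'\Big]^{1/(p-1)}. \tag{13}$$

The exponent exceeds 1 because $p<2$. If $w$ is of order $\varepsilon$, then $\Sigma=o(\varepsilon)$ on any bounded time interval. *To first order (7) is exactly Proca's equation, with three polarizations of mass $m_\gamma=\hbar\kappa/c$.*

**Electric charges.** By (9), the field energy is at least $\frac1{8\pi}\int(E^2+\kappa^2\phi^2)$. The fields are subject to $\operatorname{div}\mathbf E+\kappa^2\phi=4\pi J^0$. The Yukawa field $\mathbf E=-\nabla\phi$ minimizes this convex functional, since its first variation is proportional to $\int\phi\,(\operatorname{div}\delta\mathbf E+\kappa^2\delta\phi)=0$. The minimum is attained with $\Sigma=0$. *The least field energy of an electric charge distribution is exactly its Yukawa energy.*

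**Evolution of the flux.** Now let $J=0$ and $\mathbf S\ne0$. Define

$$\ell(\mathbf v,\mathbf S)=-\frac\alpha p|\mathbf S|^p(1-v^2)^{p/2},\qquad \mathbf m=\frac{\partial\ell}{\partial\mathbf v},\qquad \mathbf K=-\frac{\partial\ell}{\partial\mathbf S}.$$

Let $\mathbf D$ be the electric part of $\Pi$. Relation (6) says precisely that $\mathbf D\times\mathbf S=\mathbf m$ and that the magnetic part of $\Pi$ is $\mathbf K+\mathbf v\times\mathbf D$.

Let $\mathcal D$ denote $\partial_t$ plus the Lie derivative along $\mathbf v$. On the vector densities $\mathbf S,\mathbf D$ and on the covector density $\mathbf m$ it acts as

$$\mathcal D\mathbf S=\partial_t\mathbf S+\partial_j(v_j\mathbf S)-S_j\partial_j\mathbf v,\qquad \mathcal Dm_i=\partial_tm_i+\partial_j(v_jm_i)+m_j\partial_iv_j .$$

Equations (7) and (8) become

$$\partial_t\mathbf E=\operatorname{curl}\mathbf B+\kappa^2\mathbf w,\quad \partial_t\mathbf B=-\operatorname{curl}\mathbf E,\quad \partial_t\mathbf w+\nabla\phi=-\mathbf E-\mathbf v\times\mathbf S,\quad \partial_t\phi=-\operatorname{div}\mathbf w, \tag{14}$$

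$$\mathcal D\mathbf S=0,\qquad \mathcal D\mathbf D=\operatorname{curl}\mathbf K-\kappa^2(\mathbf w-\phi\mathbf v), \tag{15}$$

with the constraints

$$\operatorname{div}\mathbf S=0,\qquad \operatorname{div}\mathbf D=\kappa^2\phi=-\operatorname{div}\mathbf E,\qquad \mathbf B=\mathbf S+\operatorname{curl}\mathbf w. \tag{16}$$

The Leibniz rule applied to $\mathbf D\times\mathbf S$ gives

$$\mathcal D\mathbf m=[\operatorname{curl}\mathbf K-\kappa^2(\mathbf w-\phi\mathbf v)]\times\mathbf S. \tag{17}$$

We symmetrize these equations by the method of Godunov, using $\mathbf D\times\mathbf S$ as an independent unknown as Brenier and Serre did [14]. Drop the condition $\mathbf v\perp\mathbf S$ for the moment, and regard $\Lambda=\ell+\mathbf K\cdot\mathbf S$ as a function of $u=(\mathbf v,\mathbf K)$. Then $\Lambda_u=(\mathbf m,\mathbf S)$. Equation (17) and $\mathcal D\mathbf S=0$ read

$$\Lambda_{uu}\,\partial_tu+\Big[(v_j\Lambda)_{uu}-S_j\begin{pmatrix}0&1\\1&0\end{pmatrix}\Big]\partial_ju=\begin{pmatrix}-\kappa^2(\mathbf w-\phi\mathbf v)\times\mathbf S\\0\end{pmatrix}. \tag{18}$$

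All the matrices are symmetric. The first is positive definite for $1<p<2$, $\mathbf S\neq0$ and $|\mathbf v|<1$, because

$$\Lambda_{uu}(\delta u,\delta u)=\delta\mathbf v\cdot\delta\mathbf m+\delta\mathbf K\cdot\delta\mathbf S=\ell_{vv}(\delta\mathbf v,\delta\mathbf v)-\ell_{SS}(\delta\mathbf S,\delta\mathbf S).$$

So (14) and (18) form a quasilinear symmetric hyperbolic system. Such a system has, for smooth data, a unique smooth local solution [15]. The linear transport equation in (15) then gives $\mathbf D$.

The quantities $\mathbf m-\mathbf D\times\mathbf S$, $\operatorname{div}\mathbf S$ and $\operatorname{div}\mathbf D-\kappa^2\phi$ obey homogeneous transport equations, and so they remain zero. In particular $\mathbf v\perp\mathbf S$. The other two constraints in (16) are then constant in time by (14). Finally, $Z=\Phi+\Pi$ has zero divergence and yields $V$. *Wherever $\Sigma\neq0$, smooth data obeying the constraints have a unique smooth local evolution.*

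Consider small disturbances of a uniform $\mathbf S$ with $\mathbf v=0$ and $w=0$. Short waves of (14) travel at the speed of light. Those of (18) obey $\ddot{\mathbf v}=\partial_\parallel^2\mathbf v+(p-1)\nabla_\perp\operatorname{div}\mathbf v$, so that $\omega^2=k_\parallel^2$ or $\omega^2=k_\parallel^2+(p-1)k_\perp^2$. None is superluminal. Uniform disturbances obey

$$\ddot{\mathbf w}=-\kappa^2\big(\mathbf w+\alpha^{-1}b^{2-p}\,\mathbf w_\perp\big),$$

so the three photon polarizations remain massive in a magnetic background.

## 4. Monopoles and Dyons

**Absence of confinement.** In flat space take $J=0$ and finitely many smooth, compactly supported magnetic bodies. Let $\mathbf B_i$ be their Coulomb fields, and let $\mathcal E_C$ be the Maxwell energy of the sum $\mathbf B_C=\sum\mathbf B_i$. Let $\mathcal E$ be the infimum of the field energy over instantaneous states obeying the constraints (16), now with $\operatorname{div}\mathbf S=4\pi L^0$.

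Among fields with this divergence, $\mathbf B_C$ has the least Maxwell energy. The state $w=0$, $\mathbf E=\mathbf D=0$, $\mathbf B=\mathbf S=\mathbf B_C$ is admissible. Hence

$$\mathcal E_C\ \le\ \mathcal E\ \le\ \mathcal E_C+\frac{\alpha}{4\pi p}\Big(\sum_i\|\mathbf B_i\|_p\Big)^p. \tag{19}$$

The norms are finite because $\mathbf B_i=O(r^{-2})$ and $p>3/2$. The last term depends neither on the positions of the bodies nor on $\kappa$. *Poles can be separated to infinity with finite energy, and their energy tends uniformly to the Coulomb energy as $\alpha\to0$.*

The threshold $3/2$ is sharp. If the total magnetic charge is $P\ne0$, Jensen's inequality gives $\int|\mathbf S|^pd\Omega\ge4\pi|P|^pr^{-2p}$ on large spheres. By (12) the energy would be infinite for $1\le p\le3/2$. The case $p=1$ reproduces the linear growth of a string.

**Spherical symmetry.** We restore gravitation and put

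$$ds^2=-\sigma^2F\,dt^2+\frac{dr^2}{F}+r^2d\Omega^2,\qquad F=1-\frac{2M(r)}r,\qquad w=-\phi(r)\,dt .$$

Let the fraction $\chi(r)$ of a static body lie within radius $r$. The body has zero radial stress, tangential stress $T_\perp$, and

$$4\pi r^2\,(\rho,\ \sigma J^t,\ \sigma L^t)=(M_0,\ Q,\ P)\,\chi' .$$

We may assume $Q,P\ge0$, since reversing $\phi$ or $V$ reverses the corresponding charge.

Take $4\pi N$ to be the radial electric field $Q\chi/r^2$. Take $V=V_0(r)\,dt$ with $V_0'=\sigma h$, where $h$ is given by (3) with $b=P\chi/r^2$. Then $\Sigma$ is the radial magnetic field $b$, and the second equation (7) holds. Write the electric field as $q/r^2$. The first equation (7) and the $tt$ and $rr$ Einstein equations are

$$\phi'=-\frac{\sigma q}{r^2},\qquad q'=Q\chi'-n,\qquad n\equiv\frac{\kappa^2r^2\phi}{\sigma F}, \tag{20}$$

$$M'=M_0\chi'+\frac{q^2}{2r^2}+r^2\Big(\frac{b^2}2+U\Big)+\frac{n\phi}{2\sigma},\qquad \frac{\sigma'}\sigma=\frac1{rF}\Big(M_0\chi'+\frac{n\phi}\sigma\Big). \tag{21}$$

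By the Bianchi identity, the angular Einstein equation holds if (11) does, that is, if

$$T_\perp=\frac{r\rho}2\Big[\big(\ln\sigma\sqrt F\big)'-\frac{Qq/r^2+Ph}{M_0}\Big]. \tag{22}$$

**The black hole.** In vacuum take $\chi\equiv1$, $Q=0$ and $\phi=0$. Then $\sigma=1$, and

$$F=1-\frac{2M_\infty}r+\frac{P^2}{r^2}+\frac{2\alpha P^p}{p(2p-3)}\,r^{2-2p},\qquad V_0=-\frac Pr-\frac{\alpha P^{p-1}}{2p-3}\,r^{3-2p}. \tag{23}$$

The metric has the form familiar from string fluids [16]. Since $2p-2>1$, it is asymptotically flat with ADM mass $M_\infty$. For $P>0$ the function $rF$ is strictly convex and tends to $+\infty$ at both ends. Above a critical mass it therefore has two simple zeros, which are regular horizons. *For every photon mass, (23) is an exact monopole solution with magnetic field $P/r^2$, no string and finite mass.*

**Regular dyons.** Let $M_0>0$, $Q$, $P$ and $\kappa>0$ be arbitrary. Put $\chi=\chi_0(r/a)$. Here $\chi_0$ is a fixed smooth nondecreasing function that equals $0$ for $x\le1$, equals $e^{-1/(x-1)}$ just above $x=1$, and equals $1$ for $x\ge2$. All positive powers of $\chi$ are smooth, and hence so are $U$ and $h$. We solve (20) and (21) by a fixed point argument for large $a$.

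Let $\mathcal K$ be the convex set of continuous pairs $(F,\sigma):[0,\infty)\to[\frac12,1]^2$, with the topology of locally uniform convergence. For a given pair, (20) is a coercive linear elliptic equation on $\mathbb R^3$. It has a unique solution $\phi\in H^1$, which is radial and nonnegative and has $q(0)=0$.

For $r\ge2a$ the function $q$ is nonincreasing. It cannot become negative there, or $\phi$ would increase from that point on. Hence $\int_0^\infty n\,dr\le Q$ and $|q|\le Q$. For $r\le a$ we have $q\le0$, so $\phi$ is nondecreasing, and so is its mean over the ball of radius $r$. Using also $\kappa^2r^2\phi\le n\le4\kappa^2r^2\phi$, we obtain

$$0\le\phi\le\frac{Q}{\max(r,a)},\qquad |q|,\ \int_0^rn\,dr\ \le\ Q\min\Big(1,\frac{4r^3}{a^3}\Big). \tag{24}$$

An integration by parts gives $\int_0^\infty(n/r)\,dr\le3Q/a$.

Insert these functions on the right of (21), and integrate with $M(0)=0$ and $\sigma(\infty)=1$. This defines a new pair $(\hat F,\hat\sigma)$. By (24),

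$$\frac{M(r)}r\le\int_0^\infty\frac{M'}r\,dr\le\delta\equiv\frac{M_0}a+\frac{6Q^2+P^2}{a^2}+\alpha P^pa^{2-2p}. \tag{25}$$

Since $\hat\sigma'/\hat\sigma\le4M'/r$, we have $1-2\delta\le\hat F\le1$ and $e^{-4\delta}\le\hat\sigma\le1$. So $\mathcal K$ is mapped into itself once $\delta\le\frac18$.

On bounded intervals $M'\le\text{const}\cdot r^2$, uniformly over $\mathcal K$. Hence $\hat F'$ and $\hat\sigma'$ are locally uniformly bounded, and the image is relatively compact. If a sequence converges in $\mathcal K$, the corresponding $\phi$ converge in $H^1$, and hence pointwise for $r>0$. The images then converge, by dominated convergence and the tail bound $\int_r^\infty(n\phi/s)\,ds\le Q^2/r^2$. By the Schauder–Tychonoff theorem, a continuous self-map of a closed convex subset of a Fréchet space with relatively compact image has a fixed point. This fixed point solves (20) and (21).

The solution is smooth for $r>0$ by the equations themselves. Near the centre,

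$$\frac q{r^3}=-\int_0^1s^2\frac{\kappa^2\phi}{\sigma F}(sr)\,ds,\qquad \frac M{r^3}=\int_0^1s^2\frac{M'}{r^2}(sr)\,ds .$$

If $\phi,\sigma,F$ extend to even $C^j$ functions of $r$, so do these two quotients. Then $\phi',\sigma',F'$ extend to odd $C^j$ functions. By induction all the fields are smooth and even, and $F=1-2r^2(M/r^3)$, so the centre is regular. There is no horizon, since $F,\sigma\ge\frac12$.

Outside the body,

$$\phi''+(2/r-\sigma'/\sigma)\phi'=\kappa^2\phi/F,$$

and $\sigma'\to0$ by (24). For each $\mu<\kappa$ the function $e^{-\mu r}$ is a supersolution at large $r$. Hence $\phi$ and $q=\int_r^\infty n\,dr$ decay exponentially. As $p>3/2$, the mass $M(\infty)$ is finite, and the metric approaches (23).

It remains to bound the stress (22). At the maximum of $\phi$ we have $r\geq a$ and $q'\ge0$, so that $\kappa^2\max\phi=O(a^{-3})$. With (24) this gives $n\phi=O(a^{-2})$ in the body. From (21),

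$$rF\big(\ln\sigma\sqrt F\big)'=\frac Mr+\frac{n\phi}{2\sigma}-\frac{q^2}{2r^2}-r^2\Big(\frac{b^2}2+U\Big)=O(a^{-1})$$

there. Also $q/r=O(a^{-1})$ and $rh=O(a^{3-2p})$. Therefore $|T_\perp|\le\text{const}\cdot a^{3-2p}\rho$, which is at most $\rho$ for large $a$. None of these constants depends on $\kappa$.

*For all charges $Q,P$, all $M_0>0$ and all sufficiently large $a$, there is for every $\kappa>0$ a static, asymptotically flat solution that is smooth on $\mathbb R^4$ and has finite mass. Its matter and fields satisfy the dominant energy condition. Outside the body its electric field decays exponentially, while its magnetic field is exactly $P/r^2$.*

## 5. The Linear Theories

One may ask whether the nonlinearity of (4) can be avoided. Consider any flat-space theory with a force law of the form (11), and suppose the following.

1. The fields $\Phi$ and $Z$ are convolutions of the conserved currents with tempered kernels supported in the future light cone.
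2. The kernels are covariant under Lorentz transformations and space inversion, $L$ being axial.
3. $\partial_\nu\tilde\Phi^{\mu\nu}=4\pi L^\mu$.
4. A purely electric current containing only frequencies $|\omega|<\kappa$ does no net work. This expresses the photon mass $\kappa>0$.

Up to the normalization of $L$, the flat-space equations of [9] are of this kind. The work done by rapidly decreasing currents is

$$A[J,L]=-\int(\mathbf J\cdot\mathbf E+\mathbf L\cdot\mathbf H)\,d^4x,$$

where $\mathbf H$ is the magnetic part of $Z$. If the vacuum is the state of least energy, then $A\ge0$.

First let $J=0$ and $L^\mu=\partial_\nu X^{\mu\nu}$ with $X$ antisymmetric. By assumption 1, the kernel $X\mapsto\Phi$ has a Fourier–Laplace transform holomorphic in the forward tube. At a purely imaginary timelike wave vector, the source and the response are spatially uniform in its rest frame. Inversion then forces $\mathbf E=0$, and $\partial_t\mathbf B=-4\pi\mathbf L$ fixes $\mathbf B$. The Maxwell kernel has the same values at these points, so the two kernels agree throughout the tube. For $L^0=0$ we thus have $\mathbf E=-\operatorname{curl}\mathbf C$, where $\mathbf C$ is the ordinary retarded potential of $\mathbf L$.

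Now take $J^0=L^0=0$, a divergence-free Schwartz field $\mathbf J$ with frequencies $|\omega|<\kappa$, and $\mathbf L=\operatorname{curl}\mathbf J$. Choose $\mathbf J$ so that the Fourier transform of $\mathbf L$ does not vanish identically on some null ray $\omega(1,\mathbf n)$. Let $\mathbf J_z$ be $\mathbf J$ translated by $z(1,\mathbf n)$. Integrating by parts and using the radiation form of $\mathbf C$, we find as $z\to\infty$

$$-\int\mathbf J_z\cdot\mathbf E[L]\,d^4x=\frac1z\int\Big|\int\mathbf L(t+\mathbf n\cdot\mathbf y,\mathbf y)\,d^3y\Big|^2dt+o(1/z). \tag{26}$$

The coefficient of $1/z$ is positive. The other cross term, $\int\mathbf L\cdot\mathbf H[J_z]$, pairs a retarded tempered kernel with a Schwartz function translated to the time $-z$. It decays faster than every power of $z$.

For large $z$ the total cross term $c$ is therefore nonzero. By assumption 4, $A[sJ_z,L]=A[0,L]+sc$ for all real $s$. *In every theory satisfying 1–4, arbitrarily large energy can be extracted from the vacuum.* This is a classical counterpart of the spectral argument that a mixed anomaly of the electric and magnetic one-form symmetries requires a massless photon [17].

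## 6. Discussion

The theory has the geometry, the two covariances, the two currents and the Einstein–Maxwell limit of [9]. Beyond this, its field energy is positive and its photon is massive whether or not poles are present. Poles act on one another directly. For every photon mass there are asymptotically flat monopoles, including nonsingular ones, and they may carry electric charge.

There is no conflict with [3–7]. Those results concern flux attached to strings or to scalar fields, whereas here it is spread continuously, with the extra energy density $\alpha b^p/4\pi p$. An exponent $p<2$ removes the flux from the linearized theory, and $p>3/2$ makes its energy finite. Section 5 shows that a linear theory of the stated kind could not do the same.

The construction has some costs. The action is $C^1$ but not analytic at $h=0$, and the torsion is not uniquely determined where $\Sigma$ vanishes. Where flux is present it supports gapless waves of its own. A test pole feels the field $h=P/r^2+\alpha(P/r^2)^{p-1}$, whose second term dominates at large distances. The range of amplitudes over which (13) is useful shrinks as $\alpha\to0$. We have proved local existence for the initial value problem only in flat, source-free regions with $\Sigma\ne0$. Uniqueness across the boundary of such a region, the stability of the solutions of Section 4, and quantization remain open.
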